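\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newtheorem{ex}[te]{Example}
\newenvironment{pf}{\noindent{\bf Proof. }}{\hfill$\Box$\par\vspace*{2mm}}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fc}{{\mathfrak c}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\begin{document}

\begin{center}
{\large\bf CHANG'S PARTITION THEOREM FOR UNCOUNTABLE CARDINALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Chang proved the partition relation $\om^\om\to(\om^\om,3)^2$. Its analogue for the ordinal power $\om_1^\om$ fails under CH. We show that $\om_1^\om\to(\om_1^\om,3)^2$ holds if $\fp>\om_1$, in particular under $\mathrm{MA}_{\aleph_1}$. So this relation is independent of ZFC.

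We also prove in ZFC that $\ka^\om\to(\ka^\om,n)^2$ for all finite $n$, provided that $\ka$ is regular and $\theta^{\aleph_0}<\ka$ for all $\theta<\ka$. This applies to $\ka=\fc^+$ and to every inaccessible cardinal. Under GCH it follows that Chang's theorem holds for a regular cardinal $\ka$ iff $\ka$ is not the successor of a cardinal of cofinality $\om$.
\end{abstract}

\section{Introduction}\label{S1}
For ordinals $\alpha,\beta$ and an integer $n\geq 2$, the relation $\alpha\to(\beta,n)^2$ says that each graph on $\alpha$ has an independent set of order type $\beta$ or a clique of size $n$. We call $\alpha$ a {\it partition ordinal} iff $\alpha\to(\alpha,3)^2$. Finding the partition ordinals is a classical problem of the partition calculus \cite{EHlist}. For its uncountable part see \cite{Bau,CGW,EHL}.

Among countable ordinals, Specker \cite{Spe} showed that $\om^2$ is a partition ordinal and that $\om^d$, for $3\leq d<\om$, is not. Chang \cite{Cha} proved that the property returns at the limit of these powers: $\om^\om\to(\om^\om,3)^2$. Milner replaced $3$ by an arbitrary integer, and Larson \cite{Lar} gave a short proof of Milner's theorem. Larger countable examples are due to Schipperus \cite{Sch}.

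For uncountable ordinals the answer can depend on the axioms. The earlier results closest to ours are the following.

\begin{te}\label{Tknown}
Let $2\leq n<\om$.

(a) Under CH, neither $\om_1\om$ nor $\om_1^2$ is a partition ordinal (Erd\H os and Hajnal \cite{EH}, Hajnal \cite{Haj}).

(b) Under $\mathrm{MA}_{\aleph_1}$, $\alpha\to(\alpha,n)^2$ for $\alpha=\om_1\om$ and $\alpha=\om_1\om^2$ (Baumgartner \cite{Bau}).

(c) Under CH, $\om_2\om\to(\om_2\om,n)^2$ (Shelah and Stanley \cite{SS}).

(d) If $\ka$ is a Ramsey cardinal, then $\ka^\om\to(\ka^\om,n)^2$ (Larson \cite{Lar}).
\end{te}

A counterexample on $\ka\om$ can be transferred to $\ka^\om$, so by (a) Chang's theorem fails for $\om_1$ under CH. The positive result (d) uses a large cardinal. This leaves two questions which, as far as we know, have been open. Is it consistent that $\om_1^\om$ is a partition ordinal? For which regular cardinals $\ka$ is $\ka^\om$ a partition ordinal under GCH, and can $\ka$ be a successor cardinal? We answer both.

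After fixing the notation in Section \ref{S2}, we show in Section \ref{S3} that if there is a counterexample on $\ka^\om$, then there is a {\it critical} one. In such a graph no neighborhood has type $\ka^\om$, while for some $k<\om$ each copy of $\ka^k$ is joined by an edge to each copy of $\ka^\om$.

In Section \ref{S4} we assume that $\ka$ is regular and $\theta^{\aleph_0}<\ka$ for all $\theta<\ka$. Using a hierarchy of $\ka$-complete ideals we find arbitrarily large finite cliques in every critical graph. This gives
\[
\ka^\om\to(\ka^\om,n)^2,\quad\mbox{for all finite }n
\]
(Theorem \ref{Tzfc}), which contains both (c) and (d). Under GCH the regular uncountable cardinals not covered are the successors of cardinals of cofinality $\om$, and for them the relation fails (Theorem \ref{Tgch}).

In Section \ref{S5} we replace the arithmetic assumption by an analysis of the traces of neighborhoods on elementary submodels. We obtain
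\[
\fp>\om_m\;\Rightarrow\;\om_m^\om\to(\om_m^\om,3)^2,\quad\mbox{for }1\leq m<\om
\]
(Theorem \ref{Tma}). Hence the statement that $\om_1^\om$ is a partition ordinal is independent of ZFC. This last argument is specific to triangles, and we do not know whether $\om_1^\om\to(\om_1^\om,4)^2$ is consistent.

\section{Preliminaries}\label{S2}
Unless stated otherwise, $\ka$ is a regular uncountable cardinal. The expressions $2^\mu$ and $\theta^{\aleph_0}$ denote cardinal powers, and all other powers are ordinal powers. In particular, the ordinal $\ka^\om=\sup_{d<\om}\ka^d$ has cardinality $\ka$.

\paragraph{Graphs}
Graphs are undirected and have no loops. By $N(x)$ we denote the set of neighbors of a vertex $x$, and $N[X]:=\bigcup_{x\in X}N(x)$. Two sets of vertices $A$ and $B$, not necessarily disjoint, are {\it joined} iff $B\cap N[A]\neq\emptyset$. A graph is {\it $K_n$-free} iff it has no clique of size $n$.

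\paragraph{Copies of powers of $\ka$}
The {\it dimension} of a non-empty set $X\subset\ka^\om$ is
\[
\dim X:=\sup\{d<\om:\otp X\geq\ka^d\},
\]
and $\dim\emptyset:=-1$. We call $X$ {\it small} iff $\dim X<\om$, and {\it large} otherwise. So the large sets are the sets of type $\ka^\om$, and a union of sets of unbounded dimensions is large.

By a {\it $\ka$-complete ideal} we mean a family of subsets of $\ka^\om$ which contains $\emptyset$ and is closed under subsets and under unions of fewer than $\ka$ members. It need not be proper and need not contain the singletons. For sets of ordinals, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$.

\begin{fac}[Folklore]\label{Fdim}
(a) For each $d<\om$ the family $\I_d:=\{X\subset\ka^\om:\dim X<d\}$ is a $\ka$-complete ideal.

(b) Let $e<\om$ and $k\leq\om$. A set of type $\ka^{e+k}$ is the union of intervals $F_s$, $s<\ka^k$, of type $\ka^e$, where $F_s<F_t$ for $s<t$. A set consisting of one point from each $F_s$ has type $\ka^k$.
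\end{fac}
\begin{pf}
(a) It suffices to show that if $\ka^d$ is colored with fewer than $\ka$ colors, then some color class has type $\ka^d$. This is trivial for $d=0$. The ordinal $\ka^{d+1}$ is a sum of $\ka$ intervals of type $\ka^d$. By induction each of them has a monochromatic subset of type $\ka^d$, and by regularity $\ka$ of these subsets have the same color.

(b) This follows from $\ka^{e+k}=\ka^e\cdot\ka^k$.
\end{pf}

We call the intervals in (b) the {\it $e$-blocks} of the set. Since $e+\om=\om$, a large set has $e$-blocks for each $e<\om$, and choosing one point from each of them gives a large set.

The next fact is a weak form of a result of Erd\H os and Hajnal \cite{EH}. We include the proof, since its method of choosing one point from each block is used again below.

\begin{fac}\label{FEH}
$\ka^{(n-1)d}\to(\ka^d,n)^2$, for all integers $n\geq 2$ and $d\geq 1$.
\end{fac}
\begin{pf}
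The case $n=2$ is trivial. Assume the statement for $n$ and take a $K_{n+1}$-free graph on $\ka^{nd}$. Each set $N(x)$ is $K_n$-free, so we are done if one of them has dimension at least $(n-1)d$. Otherwise, list the $(n-1)d$-blocks of $\ka^{nd}$ as $F_\xi$, $\xi<\ka$. By Fact \ref{Fdim}(a) we can recursively choose $x_\xi\in F_\xi\setminus N[\{x_\eta:\eta<\xi\}]$. These points form an independent set of type $\ka^d$.
\end{pf}

\paragraph{The pseudointersection number}
The cardinal $\fp$ is used through the following property. Let ${\mathcal F}$ be a family of fewer than $\fp$ subsets of a countable set, all of whose finite intersections are infinite. Then there is an infinite set $Q$ such that $Q\setminus F$ is finite for each $F\in{\mathcal F}$. The axiom $\mathrm{MA}_{\aleph_1}$ implies $\fp>\om_1$ and is consistent relative to ZFC (see \cite{Kun}).

\section{Reduction to critical graphs}\label{S3}
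Let $1\leq k<\om$. A graph on $\ka^\om$ will be called {\it $k$-critical} iff
\begin{itemize}\itemsep=0pt
\item[(C1)] $N(x)$ is small, for each vertex $x$;
\item[(C2)] $A$ and $B$ are joined, whenever $\dim A\geq k$ and $B$ is large.
\end{itemize}

\begin{prop}\label{Pred}
If $2\leq n<\om$ and $\ka^\om\not\to(\ka^\om,n)^2$, then for some $k$ there is a $K_n$-free $k$-critical graph on $\ka^\om$.
\end{prop}
\begin{pf}
We may assume that $n$ is the least integer $\geq 2$ for which the relation fails; then $n\geq 3$. Fix a $K_n$-free graph on $\ka^\om$ without large independent sets. Each set $N(x)$ is $K_{n-1}$-free, so it is small by the minimality of $n$.

It suffices to find a large set $W$ and $k\geq 1$ such that (C2) holds for all $A,B\subset W$. Then we restrict the graph to $W$ and identify $W$ with $\ka^\om$.

Suppose that there are no such $W$ and $k$. Let $W_0=\ka^\om$. For $j\geq 1$ choose sets $A_j,W_j\subset W_{j-1}$ which are not joined, where $\dim A_j\geq(n-1)j$ and $W_j$ is large. By Fact \ref{FEH} there is an independent set $A_j'\subset A_j$ with $\dim A'_j\geq j$. For $i<j$ we have $A_j'\subset W_i$, so $A'_i$ and $A'_j$ are not joined. Thus $\bigcup_{j\geq 1}A_j'$ is large and independent, a contradiction.
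\end{pf}

For a graph on $\ka^\om$, a set $X\subset\ka^\om$ and a $\ka$-complete ideal $\J$, let
\[
E(X,\J):=\{y\in\ka^\om: X\cap N(y)\in\J\}.
\]
This set can only grow when $X$ is decreased or $\J$ is increased.

\begin{lem}\label{Lmain}
Consider a $k$-critical graph and a $\ka$-complete ideal $\J$. If $X$ has subsets $F_s\notin\J$, $s<\ka^k$, such that $F_s<F_t$ for $s<t$, then $E(X,\J)$ is small.
\end{lem}
\begin{pf}
By (C1) and the completeness of $\J$, each $F_s$ has a subset outside $\J$ on which $\dim N(x)$ is constant. By Fact \ref{Fdim}(a) the constant is the same for a set of indices of type $\ka^k$. So, after shrinking and reindexing, we have $d<\om$ such that
\begin{equation}\label{EQbd}
\dim N(x)<d,\quad\mbox{for all }x\in\textstyle\bigcup_{s<\ka^k}F_s .
\end{equation}
Suppose that $E(X,\J)$ is large. List its $d$-blocks as $G_\xi$, $\xi<\ka$, and list the elements of $\ka^k$ as $s_\xi$, $\xi<\ka$, both without repetitions. By recursion on $\xi<\ka$ choose
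\[
x_\xi\in F_{s_\xi}\setminus N[\{y_\eta:\eta<\xi\}]
\quad\mbox{and}\quad
y_\xi\in G_\xi\setminus N[\{x_\eta:\eta\leq\xi\}].
\]
The first choice is possible because $X\cap N[\{y_\eta:\eta<\xi\}]\in\J$, while $F_{s_\xi}\notin\J$. The second is possible by (\ref{EQbd}) and Fact \ref{Fdim}(a). Now $\{x_\xi:\xi<\ka\}$ has dimension $k$, the set $\{y_\xi:\xi<\ka\}$ is large, and they are not joined. This contradicts (C2).
\end{pf}

\begin{lem}\label{Lloss}
In a $k$-critical graph, if $e<\om$ and $\dim P\geq e+k$, then the set $\{y:\dim(P\cap N(y))<e\}$ is small.
\end{lem}
\begin{pf}
Apply Lemma \ref{Lmain} to $\J=\I_e$ and to the $e$-blocks of a subset of $P$ of type $\ka^{e+k}$.
\end{pf}

\section{The ordinals $\ka^\om$. ZFC results}\label{S4}
Lemma \ref{Lloss} alone does not produce a triangle. When it is applied to $P=N(x)$, the exceptional set is small, but it may contain the whole of $N(x)$. We need a bound on the dimensions of the exceptional sets which is fixed before any vertex is chosen.

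\paragraph{A hierarchy of ideals}
Fix a $k$-critical graph on $\ka^\om$. For $e,d<\om$ we define $\ka$-complete ideals $\J_m(e,d)$ by recursion on $m<\om$. Let $\J_0(e,d):=\I_e$. Call a set $X\subset\ka^\om$ a {\it generator} of $\J_{m+1}(e,d)$ iff
\begin{equation}\label{EQgen}
\dim E(X,\J_m(e,d))\geq d ,
\end{equation}
and let $\J_{m+1}(e,d)$ consist of the unions of fewer than $\ka$ generators. A subset of a generator is a generator and $\ka$ is regular, so this is a $\ka$-complete ideal. By induction on $m$ we have
\begin{equation}\label{EQmon}
d\leq d'\;\Rightarrow\;\J_m(e,d')\subset\J_m(e,d).
\end{equation}

\begin{lem}\label{Lhier}
Let $\theta^{\aleph_0}<\ka$ for all cardinals $\theta<\ka$. If $e,m<\om$ and $\dim A\geq e+mk$, then $A\notin\J_m(e,d)$ for some $d<\om$.
\end{lem}
\begin{pf}
We fix $e$ and use induction on $m$. The case $m=0$ is the definition of $\I_e$. Assume the statement for $m$.

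\begin{cla}\label{Cgen}
If $\dim X\geq e+(m+1)k$, then there is $d<\om$ such that $X$ is not a generator of $\J_{m+1}(e,d)$.
\end{cla}
\begin{pf}
Let $F_s$, $s<\ka^k$, be the $(e+mk)$-blocks of a subset of $X$ of type $\ka^{e+(m+1)k}$. By the induction hypothesis there are $d_s<\om$ such that $F_s\notin\J_m(e,d_s)$. By Fact \ref{Fdim}(a), $d_s$ has a constant value $d^*$ on a set of indices of type $\ka^k$. By Lemma \ref{Lmain} the set $E^*:=E(X,\J_m(e,d^*))$ is small. Take $d\geq d^*$ such that $d>\dim E^*$. By (\ref{EQmon}) we have $E(X,\J_m(e,d))\subset E^*$, so (\ref{EQgen}) fails.
\end{pf}

Now let $\dim A\geq e+(m+1)k$ and suppose that $A\in\J_{m+1}(e,d)$ for all $d<\om$. Since $\cf\ka>\om$, there is one cardinal $\theta<\ka$ such that for each $d$ we can write $A=\bigcup_{\alpha<\theta}X_{d,\alpha}$, where the sets $X_{d,\alpha}$ are generators of $\J_{m+1}(e,d)$. Then $A$ is the union of the sets
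\[
X_f:=\textstyle\bigcap_{d<\om}X_{d,f(d)},\quad\mbox{where }f:\om\to\theta .
\]
There are at most $\theta^{\aleph_0}<\ka$ of them, so by Fact \ref{Fdim}(a) some $X_f$ has dimension at least $e+(m+1)k$. But $X_f$ is a generator of $\J_{m+1}(e,d)$ for every $d$, which contradicts Claim \ref{Cgen}.
\end{pf}

\paragraph{Cliques in critical graphs}

\begin{te}\label{Tzfc}
If $\ka$ is a regular uncountable cardinal and $\theta^{\aleph_0}<\ka$ for all cardinals $\theta<\ka$, then $\ka^\om\to(\ka^\om,n)^2$, whenever $2\leq n<\om$.
\end{te}
\begin{pf}
By Proposition \ref{Pred} it suffices to find a clique of size $n$ in a given $k$-critical graph. We first define integers $e_i,d_i$, for $i=1,\dots,n$. Let $e_1:=0$ and, for $i>1$, let $e_i:=\max\{d_1,\dots,d_{i-1}\}$. Given $e_i$, use Lemma \ref{Lhier} to choose $d_i$ such that
\begin{equation}\label{EQstart}
\ka^\om\notin\J_{n-i}(e_i,d_i).
\end{equation}
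Next we choose vertices $x_n,x_{n-1},\dots,x_1$, in this order. Writing $C_n:=\ka^\om$ and $C_{j-1}:=C_j\cap N(x_j)$, we require that $x_j\in C_j$ and
\begin{equation}\label{EQinv}
C_j\notin\J_{j-i}(e_i,d_i),\quad\mbox{for }1\leq i\leq j .
\end{equation}
For $j=n$, condition (\ref{EQinv}) is (\ref{EQstart}). Assume (\ref{EQinv}) for some $j\geq 1$. Taking $i=j$ we get $\dim C_j\geq e_j$. For $i<j$ the set $C_j$ is not a generator of $\J_{j-i}(e_i,d_i)$, so the set
\[
E_i:=E(C_j,\J_{j-1-i}(e_i,d_i))
\]
has dimension less than $d_i\leq e_j$. By Fact \ref{Fdim}(a) there is $x_j\in C_j\setminus\bigcup_{1\leq i<j}E_i$. For $i<j$, the condition $x_j\notin E_i$ means that $C_{j-1}\notin\J_{j-1-i}(e_i,d_i)$. So (\ref{EQinv}) holds for $j-1$.

If $i<j$, then $x_i\in C_i\subset N(x_j)$. Thus $\{x_1,\dots,x_n\}$ is a clique of size $n$.
\end{pf}

\paragraph{Successors of cardinals of cofinality $\om$}
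Let $V_0:=[0,\ka)$ and $V_n:=[\ka^n,\ka^{n+1})$, for $n\geq 1$. Then
\begin{equation}\label{EQpin}
X\mbox{ is large}\;\Rightarrow\;|X\cap V_n|=\ka\mbox{ for infinitely many }n .
\end{equation}
Indeed, otherwise $X$ is the union of a subset of some $\ka^n$ and a set of size less than $\ka$, and hence it is small.

By (\ref{EQpin}), a bijection from $\ka^\om$ to $\ka\om$ which takes $V_n$ onto the $n$-th copy of $\ka$ takes large sets onto sets of type $\ka\om$. It is a pinning map in the sense of Specker \cite{Spe}, and pulling graphs back along it shows that $\ka^\om\to(\ka^\om,n)^2$ implies $\ka\om\to(\ka\om,n)^2$. So Theorem \ref{Tzfc} implies Theorem \ref{Tknown}(c).

The next fact is obtained by the construction of Erd\H os and Hajnal for $\om_1\om$ \cite{EH}. We carry it out directly on $\ka^\om$.

\begin{fac}\label{Fneg}
If $\mu$ is an infinite cardinal, $\cf\mu=\om$ and $\ka=\mu^+=2^\mu$, then $\ka^\om\not\to(\ka^\om,3)^2$.
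\end{fac}
\begin{pf}
Let $\mu_n$, $n<\om$, be an increasing sequence of cardinals below $\mu$ with supremum $\mu$; they are finite if $\mu=\om$. Call $Z\subset\ka^\om$ a {\it target} iff $|Z|=\mu$ and $|Z\cap V_n|=\mu$ for infinitely many $n$. Since $2^\mu=\ka$, we can list the targets as $Z_\eta$, $\eta<\ka$. List the elements of $\ka^\om$ without repetitions as $v_\xi$, $\xi<\ka$.

By recursion we define sets $D(v_\xi)\subset\{v_\zeta:\zeta<\xi\}$ such that, if $v_\xi\in V_m$, then
\begin{itemize}\itemsep=0pt
\item[(i)] $D(v_\xi)\subset\bigcup_{n>m}V_n$, and $|D(v_\xi)\cap V_n|\leq\mu_n$ for all $n$;
\item[(ii)] $z\notin D(y)$, for all $y,z\in D(v_\xi)$;
\item[(iii)] $D(v_\xi)\cap Z_\eta\neq\emptyset$, whenever $\eta<\xi$ and $Z_\eta\subset\{v_\zeta:\zeta<\xi\}$.
\end{itemize}
At step $\xi$, list the targets mentioned in (iii) as $Z^\alpha$, $\alpha<\nu$, where $\nu\leq\mu$. We choose sets $D_n\subset V_n$ of size at most $\mu_n$ by recursion on $n>m$. By (i) the set
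\[
U_n:=V_n\cap\textstyle\bigcup\{D(y):y\in D_l,\ m<l<n\}
\]
has size less than $\mu$. We form $D_n$ by taking one point of $(Z^\alpha\cap V_n)\setminus U_n$ for each $\alpha<\min(\nu,\mu_n)$ such that $|Z^\alpha\cap V_n|=\mu$. Then $D(v_\xi):=\bigcup_{n>m}D_n$ satisfies (i)--(iii).

Join each $x$ to all elements of $D(x)$. If there were a triangle and $x$ were its vertex listed last, then the other two vertices would lie in $D(x)$, contrary to (ii). By (\ref{EQpin}) a large set $X$ contains a target. By (iii) each $v_\xi\in X$ with $\xi$ sufficiently large has a neighbor in that target, so $X$ is not independent.
\end{pf}

\begin{te}\label{Tgch}
Assume GCH. For a regular cardinal $\ka\geq\om$ the following are equivalent:

(a) $\ka^\om\to(\ka^\om,n)^2$, whenever $2\leq n<\om$;

(b) $\ka^\om\to(\ka^\om,3)^2$;

(c) $\ka$ is not the successor of a cardinal of cofinality $\om$.
\end{te}
\begin{pf}
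For $\ka=\om$ all three statements are true, by the theorem of Chang and Milner (see \cite{Lar}). Let $\ka>\om$. Clearly (a) implies (b), and (b) implies (c) by Fact \ref{Fneg}. Under GCH, for an infinite cardinal $\theta$ we have $\theta^{\aleph_0}=\theta$ if $\cf\theta>\om$, and $\theta^{\aleph_0}=\theta^+$ if $\cf\theta=\om$. So (c) implies that $\theta^{\aleph_0}<\ka$ for all $\theta<\ka$, and (a) follows from Theorem \ref{Tzfc}.
\end{pf}

\begin{ex}\rm
In ZFC, Theorem \ref{Tzfc} applies to $\ka=(2^\mu)^+$, for each infinite cardinal $\mu$, and to each strongly inaccessible cardinal. Under CH, for $m<\om$ the ordinal $\om_m^\om$ is a partition ordinal iff $m\neq 1$. Under GCH, $\om_2^\om$ is a partition ordinal although $\om_2^2$ is not \cite{Haj}.
\end{ex}

\section{The ordinal $\om_1^\om$ and Martin's Axiom}\label{S5}
The arithmetic assumption of Lemma \ref{Lhier} is false for $\ka=\om_1$. Here we obtain two opposite estimates for the dimension of a certain set of vertices. The first holds in ZFC for every critical graph. The second uses $\ka<\fp$ and the absence of triangles.

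\paragraph{Traces of neighborhoods on submodels}
Fix a $k$-critical graph on $\ka^\om$ and a sufficiently large regular cardinal $\chi$. By a {\it submodel} we mean an elementary submodel of $\langle H(\chi),\in\rangle$ of size less than $\ka$ which has $\ka$ and the graph as elements. For a submodel $M$ let
\[
R_M:=\{x\in\ka^\om: N(x)\cap M\not\subset L,\mbox{ for every small set }L\in M\}.
\]

\begin{prop}\label{Pbig}
There is a submodel $M$ such that $\dim R_M\geq k$.
\end{prop}
\begin{pf}
Suppose that $\dim R_M<k$ for every submodel $M$. We will contradict (C2). Let $\langle M_\delta:\delta<\ka\rangle$ be a continuous increasing chain of submodels whose union contains all elements of $\ka^\om$.

The set ${}^k\ka$ of sequences of length $k$ has type $\ka^k$ in the lexicographic order. So we can index the $k$-blocks of $\ka^{2k}$ increasingly as $F_s$, $s\in{}^k\ka$. By Fact \ref{Fdim}(a) we can choose
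\[
x_s\in F_s\setminus\textstyle\bigcup_{i<k}R_{M_{s(i)}} .
\]
Then for each $i<k$ there is a small set $L(s,i)\in M_{s(i)}$ containing $N(x_s)\cap M_{s(i)}$. By (C1) there is an integer $d(s)\geq 1$ greater than the dimensions of $N(x_s)$ and of all the sets $L(s,i)$, $i<k$.

\begin{cla}\label{Ctree}
There are $d<\om$, a non-empty set $T$ of strictly increasing sequences in $\ka$ of length at most $k$, closed under initial segments, and sets $L_t$, $t\in T$, such that
\begin{itemize}\itemsep=0pt
\item[(i)] for each $t\in T$ of length less than $k$, the set $\{\delta:t^\frown\delta\in T\}$ is stationary in $\ka$;
\item[(ii)] $\dim L_t<d$, for each $t\in T$;
\item[(iii)] if $s\in T$ has length $k$, then $L_s=N(x_s)$ and $N(x_s)\cap M_{s(i)}\subset L_{s\restriction i}$, for all $i<k$.
\end{itemize}
\end{cla}
\begin{pf}
By downward recursion on $i\leq k$, to each strictly increasing sequence $t$ of length $i$ of non-zero limit ordinals below $\ka$ we assign a label
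\[
c(t)\in\om\times M_{t(0)}\times\dots\times M_{t(i-1)} .
\]
For $s$ of length $k$ let $c(s):=\langle d(s),L(s,0),\dots,L(s,k-1)\rangle$ and $L_s:=N(x_s)$.

Let $t$ have length $i<k$. For each non-zero limit ordinal $\delta<\ka$ above the entries of $t$, the label $c(t^\frown\delta)$ belongs to $M_\delta$, and hence to $M_\gamma$ for some $\gamma<\delta$. By the pressing down lemma one $\gamma$ works for stationarily many $\delta$. Since $|M_\gamma|<\ka$, the label $c(t^\frown\delta)$ is constant on a stationary set $S_t$ of such $\delta$. Let $L_t$ be the last entry of this constant label, and let $c(t)$ be obtained by deleting that entry.

Let $T$ consist of the sequences $t$ of length at most $k$ such that $t(j)\in S_{t\restriction j}$ for each $j$ in the domain of $t$, and let $c(\emptyset)=\langle d\rangle$. Then (i) holds. For $s\in T$ of length $k$ we have $c(s)=\langle d,L_{s\restriction 0},\dots,L_{s\restriction(k-1)}\rangle$, that is, $d(s)=d$ and $L(s,i)=L_{s\restriction i}$. This gives (iii). It also gives (ii), because each $t\in T$ extends to an element of $T$ of length $k$.
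\end{pf}

For $\gamma<\ka$ let $H_\gamma$ be the union of the sets $L_t$, where $t\in T$ and all entries of $t$ are at most $\gamma$. There are fewer than $\ka$ such $t$, so $\dim H_\gamma<d$. List the $d$-blocks of $\ka^\om$ without repetitions as $G_\xi$, $\xi<\ka$, and choose
\[
y(\xi,\gamma)\in G_\xi\setminus H_\gamma,\quad\mbox{for }\xi\leq\gamma<\ka .
\]
The set
\[
C:=\{\delta<\ka: y(\xi,\gamma)\in M_\delta,\mbox{ whenever }\xi\leq\gamma<\delta\}
\]
is closed and unbounded in $\ka$. Let $\gamma_\xi$, $\xi<\ka$, be its increasing enumeration, so that $\xi\leq\gamma_\xi$. Define
\[
A:=\{x_s:s\in T\cap{}^kC\}\quad\mbox{and}\quad B:=\{y(\xi,\gamma_\xi):\xi<\ka\}.
\]
By (i), each $t\in T$ of length less than $k$ has $\ka$ extensions $t^\frown\delta\in T$ with $\delta\in C$. So $T\cap{}^kC$ has lexicographic type $\ka^k$ and $\dim A=k$. The set $B$ has one point in each $d$-block of $\ka^\om$, so it is large.

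We show that $A$ and $B$ are not joined. Let $s\in T\cap{}^kC$ and $y=y(\xi,\gamma)\in B$, where $\gamma=\gamma_\xi$. Let $i\leq k$ be the number of entries of $s$ which are at most $\gamma$. Since $s$ is increasing, $L_{s\restriction i}\subset H_\gamma$, and hence $y\notin L_{s\restriction i}$. If $i=k$, this says that $y\notin N(x_s)$. If $i<k$, then $\gamma<s(i)\in C$, so $y\in M_{s(i)}$ and (iii) gives $y\notin N(x_s)$ again. This contradicts (C2).
\end{pf}

\begin{lem}\label{Lctble}
If $\ka=\om_m$, where $1\leq m<\om$, then there is a countable submodel $M$ such that $\dim R_M\geq k$.
\end{lem}
\begin{pf}
By Proposition \ref{Pbig} we can take a submodel $M$ with $\dim R_M\geq k$ of the least possible size $\theta$. Suppose that $\theta>\om$. Since $\theta<\om_m$, it is regular. Write $M$ as the union of a continuous increasing chain of submodels $M_\alpha$, $\alpha<\theta$, of size less than $\theta$.

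Let $x\in R_M$. For each small $L\in M$ choose $z_L\in(N(x)\cap M)\setminus L$. Some $M_\alpha$ is closed under the map $L\mapsto z_L$, and then $x\in R_{M_\alpha}$. Thus $R_M\subset\bigcup_{\alpha<\theta}R_{M_\alpha}$. By Fact \ref{Fdim}(a) we have $\dim R_{M_\alpha}\geq k$ for some $\alpha$, contrary to the choice of $\theta$.
\end{pf}

\paragraph{Triangle-free graphs}

\begin{prop}\label{Psmall}
If $\ka<\fp$ and the $k$-critical graph has no triangles, then $\dim R_M<k$ for each countable submodel $M$.
\end{prop}
\begin{pf}
Let $\Omega$ be the countable set of all small sets belonging to $M$.

\begin{cla}\label{Cmiss}
If $x\in R_M$, $P\in\Omega$, $e<\om$ and $\dim P\geq e+k$, then there is $P'\in\Omega$ such that $P'\subset P\setminus N(x)$ and $\dim P'\geq e$.
\end{cla}
\begin{pf}
The set $L:=\{y:\dim(P\cap N(y))<e\}$ belongs to $M$ by elementarity, and it is small by Lemma \ref{Lloss}. Since $x\in R_M$, there is $z\in(N(x)\cap M)\setminus L$. Let $P':=P\cap N(z)$. Then $P'\in\Omega$ and $\dim P'\geq e$. A point of $P'\cap N(x)$ would form a triangle with $x$ and $z$, so $P'\cap N(x)=\emptyset$.
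\end{pf}

Let $a\subset R_M$ be finite and $e<\om$. Starting from $P=\ka^{e+|a|k}$ and applying Claim \ref{Cmiss} once for each $x\in a$, we obtain an element of $\Omega$ of dimension at least $e$ which is disjoint from $N[a]$. Consequently, each finite intersection of the sets
\[
\{P\in\Omega:P\cap N(x)=\emptyset\},\;\;x\in R_M,\qquad\mbox{and}\qquad\{P\in\Omega:\dim P\geq e\},\;\;e<\om,
\]
has elements of arbitrarily large finite dimension, and so is infinite. There are at most $\ka<\fp$ of these sets. Let $\{P_j:j<\om\}\subset\Omega$ be an infinite set, listed without repetitions, which is almost contained in each of them.

Then $\dim P_j\to\infty$, so the set $B_i:=\bigcup_{j\geq i}P_j$ is large for each $i<\om$. By (C2) the set $A_i:=\{x\in R_M:N(x)\cap B_i=\emptyset\}$ has dimension less than $k$. For each $x\in R_M$ the set $N(x)$ meets only finitely many $P_j$, so $R_M=\bigcup_{i<\om}A_i$. By Fact \ref{Fdim}(a), $\dim R_M<k$.
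\end{pf}

\paragraph{Consistency results}

\begin{te}\label{Tma}
If $1\leq m<\om$ and $\fp>\om_m$, then $\om_m^\om\to(\om_m^\om,3)^2$. In particular, $\mathrm{MA}_{\aleph_1}$ implies $\om_1^\om\to(\om_1^\om,3)^2$.
\end{te}
\begin{pf}
Otherwise, by Proposition \ref{Pred}, for some $k$ there is a triangle-free $k$-critical graph on $\om_m^\om$. By Lemma \ref{Lctble} there is a countable submodel $M$ with $\dim R_M\geq k$, which contradicts Proposition \ref{Psmall}.
\end{pf}

\begin{te}\label{Tind}
If ZFC is consistent, then the relation $\om_1^\om\to(\om_1^\om,3)^2$ is independent of ZFC.
\end{te}
\begin{pf}
It holds under $\mathrm{MA}_{\aleph_1}$ by Theorem \ref{Tma}. It fails under CH by Fact \ref{Fneg} with $\mu=\om$.
\end{pf}

\end{document}
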